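\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\HH}{H}

\title{Equivariant Cremona transformations, reflection groups and inversions}
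\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Cremona transformations that conjugate an irreducible complex reflection group into a linear group, in every dimension and for every such group other than the symmetric groups $S_n$, $n\ge5$. With one exception in the plane, they are compositions of projectivities and standard inversions. We apply this to a problem of Occhetta, Romano, Sol\'a Conde and Wi\'sniewski: we determine which projective representations of a semisimple group have only countably many equivariant Cremona transformations, describe these transformations, and construct their geometric realizations. We also show that on a simply connected, simple, non-symplectic group of rank at least four, the only birational maps commuting with conjugation are $g\mapsto zg^{\pm1}$, with $z$ central.
\end{abstract}

\maketitle
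\tableofcontents

\section{Introduction}

Many classical Cremona transformations commute with the action of a large group. The inversions of general, symmetric and skew-symmetric matrices are the basic examples. In \cite{ORSW} these maps were obtained from $\C^*$-actions on rational homogeneous spaces, which are called their \emph{geometric realizations}. Problem~1 of that paper asks for a classification of the equivariant Cremona transformations between irreducible projective representations of a semisimple group, and for realizations of them.

As we will see, whenever a discrete classification is possible the question reduces to one about a finite reflection group acting on a projective space. Questions of this kind are usually treated with the equivariant Sarkisov program. This has been done for $\P^2$ \cite{DI,Sak} and for many groups acting on $\P^3$ \cite{CS,CSa}; see also \cite{CMS}. Burnside invariants give another way of distinguishing linear actions \cite{KT,TYZ}. In high dimension the Sarkisov program is difficult to use, because the action is usually not birationally rigid. For instance, the Weyl group of type $\mathrm B_r$, $r\ge5$, preserves the pencil of Fano quartics spanned by $\sum x_i^4$ and $(\sum x_i^2)^2$.

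We avoid this difficulty by using the reflecting hyperplanes as a boundary. An equivariant Cremona transformation either contracts such a hyperplane or sends it to a hyperplane. On the other hand, for almost every reflection group a multiple of their sum defines a Calabi--Yau pair with canonical singularities. These two facts leave very few divisors that the transformation can extract. Log pairs were used in a similar way for the Cremona equivalence of hypersurfaces in \cite{MP}, and divisors with nontrivial stabilizer play a central role in \cite{KT}.

\medskip
\noindent{\bf Outline.} Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:refl} we prove the following statement (Theorem \ref{thm:refl}), where $\iota[x_1:\dots:x_r]=[x_1^{-1}:\dots:x_r^{-1}]$. Its cases of small rank overlap with the results quoted above.

\begin{theorem*}
Let $W\subset\GL_r$, $r\ge3$, be an irreducible finite reflection group, not of type $\mathrm A_r$ with $r\ge4$, and let $\Gamma$ be its image in $\PGL_r$. Let $\varphi$ be a Cremona transformation of $\P^{r-1}$ such that $\varphi\Gamma\varphi^{-1}\subset\PGL_r$. Then, up to a projectivity of the target, $\varphi$ is:
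\begin{itemize}
\item the identity, if $W$ is exceptional and not of type $\mathrm H_3$;
\item the identity or a quintic transformation, if $W$ is of type $\mathrm H_3$;
\item a word in three, resp.\ four, conjugates of $\iota$, if $W=G(2,2,4)$, resp.\ $G(3,3,3)$;
\item the identity or $\iota$, for all the other groups $G(m,p,r)$.
\end{itemize}
\end{theorem*}

In Section \ref{sec:reps} we consider a connected semisimple group $G$ acting on $X=\P(V)$. The stabilizer of a general point fixes a linear subspace $\Lambda$ through that point. The elements of $G$ preserving $\Lambda$ induce on it a group of projectivities $\Gamma$. Our answer to the problem of \cite{ORSW} is the following (Theorem \ref{thm:main} and Proposition \ref{prop:real}).

\begin{theorem*}
If $\Gamma$ is finite, then it is the image of a reflection group $W$. The group of $G$-equivariant birational self-maps of $X$ is uncountable if and only if $\Gamma$ is infinite, or $W$ is reducible, or $W$ is of type $\mathrm A_r$ with $r\ge4$.

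In all the other cases, an equivariant Cremona transformation from $X$ to a projective representation of $G$ is determined by its restriction to $\Lambda$, which is linear or belongs to the list above. There are finitely many such transformations unless $W$ is $G(2,2,4)$ or $G(3,3,3)$. Each of them has a smooth projective $G$-equivariant geometric realization.
\end{theorem*}

For adjoint representations the outcome is listed in Table \ref{tab:adj}. We do not determine the whole group in the uncountable cases; see Problem \ref{prob:A}. Finally, in Section \ref{sec:groups} we apply the method to the group itself.

\begin{theorem*}
Let $G$ be a simply connected simple group of rank at least four, not symplectic. Every birational self-map of $G$ commuting with conjugation has the form $g\mapsto zg$ or $g\mapsto zg^{-1}$, with $z$ central.
\end{theorem*}

This strengthens the theorem of Lemire, Popov and Reichstein \cite{LPR} that these groups are not equivariantly birational to their Lie algebras.

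\section{Preliminaries on Cremona transformations and arrangements}\label{sec:prelim}

We work over $\C$, and $\P(V)$ denotes the space of lines in $V$. If a group $G$ acts on a variety $X$, then $\Bir^G(X)$ is the group of birational self-maps of $X$ commuting with every element of $G$.

\subsection{Generalities on Cremona transformations}\label{ssec:cremona}

Let $\varphi:\P\dashrightarrow\P'$ be a birational map between projective spaces of dimension $r-1$. It is given by a linear system $\cM$ of degree $d$ without fixed components. Choose a smooth projective resolution $p:Z\to\P$, $q:Z\to\P'$. For a $p$-exceptional prime divisor $E$, let $k_E$ be its coefficient in $K_Z-p^*K_\P$, and let $m_E$ be the order of $\cM$ along $E$. If $H'\subset\P'$ is a hyperplane, then $K_Z+\frac rd q^*H'\equiv\sum_E(k_E-\frac rd m_E)E$. Applying $q_*$ we get
\begin{equation}\label{eq:NF}
\sum_E\Big(k_E-\frac rd\,m_E\Big)\deg q_*E=\frac rd-r .
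\end{equation}

If $\cM$ has multiplicity $a$ at each coordinate point, then its general member has degree $d-a$ in each variable. Hence
\begin{equation}\label{eq:untwist}
\deg(\varphi\circ\iota)=(r-1)d-ra ,
\end{equation}
which is smaller than $d$ exactly when $a>(r-2)d/r$.

\subsection{Discrepancies of arrangements}

An \emph{arrangement} on a smooth projective variety $X$ is a reduced divisor $D$ with smooth components which, locally in the analytic topology, is a union of hyperplanes. Its \emph{flats} are the connected components of the intersections of components of $D$. For a flat $F$ of codimension $k\ge2$, let $N_F$ be the number of components of $D$ containing it, and let $E_F$ be the exceptional divisor of its blowup. The discrepancy of $E_F$ with respect to $(X,\epsilon D)$ is
$$a_F:=k-1-\epsilon N_F .$$
We say that $F$ is \emph{critical} if $a_F=0$.

\begin{lemma}\label{lem:arr}
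Assume that $0<\epsilon<1/2$ and that $a_F\ge0$ for every flat of codimension at least two. Then every exceptional divisor over $X$ has nonnegative discrepancy with respect to $(X,\epsilon D)$. Those of discrepancy zero are the $E_F$ with $F$ critical.
\end{lemma}

\begin{proof}
Blow up the strict transforms of the flats, in order of increasing dimension. On the resulting variety $X_1$ the preimage of $D$ has simple normal crossings \cite{DP}. In the crepant pullback of $\epsilon D$, the components of $D$ have coefficient $\epsilon$, and $E_F$ has coefficient $-a_F\le0$. By \cite[Corollary 2.31]{KM}, every exceptional divisor over $X_1$ has discrepancy at least $1-2\epsilon>0$.
\end{proof}

\subsection{Reflection groups}\label{ssec:ST}

A \emph{mirror} of a finite group $\Gamma\subset\PGL_r$, $r\geq 3$, is a hyperplane fixed pointwise by a nontrivial element of $\Gamma$. By \cite{ST}, an irreducible finite reflection group $W\subset \GL_r$ of rank $r\ge3$ is one of the following:
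\begin{itemize}
\item the symmetric group $S_{r+1}$, of type $\mathrm A_r$;
\item a monomial group $G(m,p,r)$, with $m\ge2$ and $p\mid m$;
\item an exceptional group $G_{23},\dots,G_{37}$.
\end{itemize}
Here $G(m,p,r)$ consists of the monomial matrices whose nonzero entries are $m$-th roots of unity with product an $(m/p)$-th root of unity. We regard $\mathrm A_3$ as $G(2,2,3)$. Conjugation by $\iota$ inverts the nonzero entries of a monomial matrix, so $\iota$ normalizes the image of $G(m,p,r)$ in $\PGL_r$, and commutes with it if $m=2$.

Three groups have additional classical transformations.
\begin{enumerate}
\item The group $G(2,2,4)=W(\mathrm D_4)$ has two orbits on the eight points $[1:\pm1:\pm1:\pm1]$. Together with the coordinate points, they form three tetrahedra. These are permuted transitively by $W(\mathrm F_4)$, which normalizes $W(\mathrm D_4)$. Conjugating $\iota$, we get one inversion for each tetrahedron.
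\item The group $G(3,3,3)$ has three orbits on the nine points $[1:\omega^i:\omega^j]$, where $\omega$ is a primitive cube root of unity. Together with the coordinate points, they form four triangles. These are permuted transitively by $G_{26}$, which normalizes $G(3,3,3)$. Using $G_{26}$, we choose one conjugate of $\iota$ for each triangle.
\item The mirrors of $G_{23}=W(\mathrm H_3)$ have six quintuple points, which form one orbit. Their blowup is the Clebsch cubic surface. The quintics that are singular at these points form an invariant homaloidal net, and we fix a transformation $\kappa$ defined by it.
\end{enumerate}

\begin{definition}\label{def:I}
Let $W$ be an irreducible reflection group, not of type $\mathrm A_r$ with $r\ge4$. In cases (1) and (2), let $I(W)$ be the group generated by the inversions above. In case (3), set $I(W)=\{\mathrm{id},\kappa\}$. For the other groups $G(m,p,r)$ with $r\ge3$, set $I(W)=\{\mathrm{id},\iota\}$. In all the remaining cases, including $r\le2$, set $I(W)=\{\mathrm{id}\}$.
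\end{definition}

\section{Cremona transformations and reflection groups}\label{sec:refl}

\begin{setup}\label{setup:refl}
Throughout this section $\P=\P^{r-1}$ with $r\ge3$, and $\Gamma\subset\PGL_r$ is a finite group. We consider a Cremona transformation $\varphi:\P\dashrightarrow\P'$ of degree $d$ such that $\varphi\Gamma\varphi^{-1}$ consists of projectivities. Its linear system $\cM$ is then $\Gamma$-invariant, so the multiplicities of $\cM$ are constant along $\Gamma$-orbits.
\end{setup}

\subsection{The mirrors as a boundary}

The next statement confines the maximal singularities of $\cM$ to an explicit finite set.

\begin{proposition}\label{prop:key}
In Setup \ref{setup:refl}, let $D$ be a sum of $N>2r$ distinct mirrors of $\Gamma$, and set $\epsilon=r/N$. Assume that $a_F\ge0$ for every flat of $D$ of codimension at least two. Then:
\begin{enumerate}
\item every prime divisor of $\P'$ contracted by $\varphi^{-1}$ is, as a valuation, $E_F$ for a critical flat $F$;
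\item if $d>1$, there is a critical flat, say of codimension $k$, along which $\cM$ has multiplicity greater than $(k-1)d/r$.
\end{enumerate}
In particular, if there are no critical flats, then $\varphi$ is linear.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{ssec:cremona}, and denote by $\widetilde D\subset Z$ the strict transform of $D$. Since $K_\P+\epsilon D\equiv0$, we have
$$K_Z+\epsilon\widetilde D\equiv R,$$
where $R$ is the sum of the $p$-exceptional divisors, weighted by their discrepancies. By Lemma \ref{lem:arr}, $R$ is effective.

Let $H$ be the mirror of an element $s\ne1$ of $\Gamma$, and set $s'=\varphi s\varphi^{-1}$. At a general point $x\in H$ the map $\varphi$ is defined, and $s'\varphi(x)=\varphi(sx)=\varphi(x)$. The fixed locus of the nontrivial projectivity $s'$ is a union of proper linear subspaces. So $\varphi$ either contracts $H$ or sends it birationally onto a hyperplane. It follows that $\deg q_*\widetilde D\le N$, and
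$$0\le\deg q_*R=-r+\epsilon\deg q_*\widetilde D\le0 .$$
Thus $q_*R=0$, and (1) follows from Lemma \ref{lem:arr}.

If $d>1$, some term on the left hand side of \eqref{eq:NF} is negative. By (1), it corresponds to $E_F$ with $F$ critical. For this divisor $k_E=k-1$, and $m_E$ is the multiplicity of $\cM$ along $F$. This proves (2).
\end{proof}

\subsection{The exceptional groups}

Table \ref{tab:exc} gives, for each exceptional group, the number $N$ of reflecting hyperplanes and the largest value $N_k$ of $N_F$ on flats of codimension $k$. These data are taken from \cite[Appendix C]{OT}. We omit $G_{25}$, which has the same image in $\PGL_3$ as $G_{26}$.

\begin{table}[ht]
\caption{Flats of the exceptional reflection arrangements.}\label{tab:exc}
\begin{tabular}{|l|c|c|c|l|}
\hline
$W$&$r$&$N$&$N/r$&$N_2,\dots,N_{r-1}$\\\hline\hline
$G_{23}=W(\mathrm H_3)$&3&15&5&5\\
$G_{24}$&3&21&7&4\\
$G_{26}$&3&21&7&5\\
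$G_{27}$&3&45&15&5\\
$G_{28}=W(\mathrm F_4)$&4&24&6&4, 9\\
$G_{29}$, $G_{32}$&4&40&10&4, 12\\
$G_{30}=W(\mathrm H_4)$&4&60&15&5, 15\\
$G_{31}$&4&60&15&6, 15\\
$G_{33}$&5&45&9&3, 9, 18\\
$G_{34}$&6&126&21&3, 9, 18, 45\\
$G_{35}=W(\mathrm E_6)$&6&36&6&3, 6, 12, 20\\
$G_{36}=W(\mathrm E_7)$&7&63&9&3, 6, 12, 20, 36\\
$G_{37}=W(\mathrm E_8)$&8&120&15&3, 6, 12, 20, 36, 63\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:exc}
In Setup \ref{setup:refl}, assume that $\Gamma$ is the image of an exceptional group $W$, and that $d>1$. Then $W=G_{23}$, and $\varphi$ equals $\kappa$ up to a projectivity of the target.
\end{lemma}

\begin{proof}
In every row of Table \ref{tab:exc} but the first, $N_k<(k-1)N/r$ for all $k$. This means that $a_F>0$ for every flat, so these rows are excluded by Proposition \ref{prop:key}.

For $G_{23}$ we have $a_F\ge0$, and the critical flats are the six quintuple points. Let $Y$ be their blowup, and let $a$ be the multiplicity of $\cM$ at each of them. By Proposition \ref{prop:key}(1), the inverse of the map $Y\dashrightarrow\P'$ contracts no curve, so this map is a morphism. Hence $d^2-6a^2=1$ and $3d-6a=3$. Since $d>1$, we get $(d,a)=(5,2)$.
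\end{proof}

\subsection{The monomial groups}

By a \emph{simplex} of $G(m,p,r)$ we mean the set of coordinate points or, in cases (1) and (2) of Section \ref{ssec:ST}, any of the tetrahedra or triangles described there. Each simplex is an orbit.

\begin{lemma}\label{lem:mono}
In Setup \ref{setup:refl}, assume that $\Gamma$ is the image of $G(m,p,r)$, and that $d>1$. Then $\cM$ has multiplicity greater than $(r-2)d/r$ at the points of some simplex.
\end{lemma}

\begin{proof}
Set $M=m(r-1)$. Then $M\ge6$, unless $(m,r)=(2,3)$.

\smallskip
\emph{Step 1: the critical flats for $M\ge6$.} Let $D$ be the sum of the $m\binom r2$ mirrors $x_i=\zeta x_j$, where $\zeta^m=1$. Then $\epsilon=2/M\le1/3$. A flat $F$ is given by a partition of the coordinates into blocks. The coordinates of one block, of size $n_0\in\{0,2,3,\dots,r-1\}$, vanish on $F$. Within each of the other blocks, of sizes $n_1,\dots,n_s$, the coordinates agree up to fixed roots of unity. The codimension of $F$ is $n_0+\sum_{i\geq 1}(n_i-1)$, and $N_F=m\binom{n_0}2+\sum_{i\geq 1}\binom{n_i}2$. Therefore
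\begin{equation}\label{eq:blocks}
1+a_F=\frac{n_0(r-n_0)}{r-1}+\sum_{i=1}^s\frac{(n_i-1)(M-n_i)}{M}.
\end{equation}
If $n_0\ne0$, the first term is at least $1$, with equality only for $n_0=r-1$. Blocks with $n_i=1$ and $n_i=2$ contribute $0$ and $1-\epsilon\ge2/3$, respectively. A block with $n_i\ge3$ contributes at least $1$ if and only if
$$M\ge n_i+1+\frac2{n_i-2}.$$
For $n_i=3,4$ this reads $M\ge6$. For $n_i\ge5$ it holds strictly, because $M\ge2n_i-2\geq n_i+3$.

So $a_F\ge0$ for every flat of codimension at least two. If $F$ is critical, then \eqref{eq:blocks} has only one nonzero term. Hence the critical flats are the coordinate points and, when $M=6$, the following ones:
\begin{itemize}
\item for $(m,r)=(3,3)$, the nine points $[1:\omega^i:\omega^j]$;
\item for $(m,r)=(2,4)$, the eight points $[1:\pm1:\pm1:\pm1]$ and the sixteen lines $x_i=\pm x_j=\pm x_k$.
\end{itemize}

\smallskip
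\emph{Step 2: conclusion for $M\ge6$.} We show that the flat given by Proposition \ref{prop:key}(2) is a point of a simplex. There are three other orbits of critical flats to exclude. In each case, let $b$ be the multiplicity of $\cM$ along the orbit.

The sixteen lines form one orbit of $G(2,2,4)$, hence also of $G(2,1,4)$. Intersecting two general members of $\cM$ gives $16b^2\le d^2$, so $b\le d/4$. The nine points form one orbit of $G(3,1,3)$, and in the same way $b\le d/3$. The eight points form one orbit of $G(2,1,4)$. They are the base points of the net of quadrics $\langle x_i^2-x_j^2\rangle$, so the irreducible quartic curves through them cover a dense subset of $\P^3$. Hence $8b\le4d$, that is $b\le d/2$. None of the three orbits satisfies the inequality of Proposition \ref{prop:key}(2).

\smallskip
\emph{Step 3: the case $(m,r)=(2,3)$.} Here $\Gamma\simeq S_4$, and we use the classical argument for surfaces. By Noether's inequality, there is a point of $\P^2$ at which $\cM$ has multiplicity $b>d/3$. If its orbit has $n$ points, then $nb^2\le d^2$, so $n\le8$. Its stabilizer then contains a subgroup of order $3$ or $4$. Up to the action of $\Gamma$, the fixed points of these subgroups are
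$$[1:0:0],\quad[1:1:1],\quad[1:-1:0],\quad[1:\sqrt{-1}:0],\quad[1:\omega:\omega^2].$$
The third orbit has three points on the line $\sum x_i=0$. Each of the last two has at least six points on the conic $\sum x_i^2=0$. These orbits are excluded by B\'ezout's theorem, so it remains to exclude the second one.

Let $Y$ be the blowup of its four points, and let $C$ be the class of the pencil of conics through them. The strict transform $\cM_Y$ of $\cM$ has class $-\mu K_Y+\nu C$, where $\mu=d-2b$ and $\nu=3b-d>0$. Moreover $2\mu=\cM_Y\cdot C>0$. The group of sign changes preserves every conic of the pencil. Its only fixed points on $Y$ are the three coordinate points, and each of them is singular on its conic. Thus every point of $Y$ is either singular on its conic, or shares it with another point of its orbit. It follows that all the multiplicities of $\cM_Y$, and hence also the infinitely near ones, are at most $\mu$. Then $\mu K_Z+q^*H'$ is linearly equivalent to an effective divisor, on a resolution $Z$ dominating $Y$. But its image in $\P'$ has degree $1-3\mu<0$, a contradiction.
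\end{proof}

\begin{theorem}\label{thm:refl}
In Setup \ref{setup:refl}, assume that $\Gamma$ is the image of an irreducible reflection group $W$, not of type $\mathrm A_r$ with $r\ge4$. Then $\varphi=\ell\circ w$, where $\ell$ is linear and $w\in I(W)$.
\end{theorem}

\begin{proof}
For the exceptional groups this is Lemma \ref{lem:exc}. For $G(m,p,r)$ we use induction on $d$. If $d>1$, let $\iota'$ be the inversion attached to the simplex given by Lemma \ref{lem:mono}. It normalizes $\Gamma$, so $\varphi\circ\iota'$ satisfies the hypotheses. By \eqref{eq:untwist}, its degree is smaller than $d$.
\end{proof}

\begin{remark}\label{rem:centralizer}
If $W$ is irreducible, of any rank, then the centralizer of $\Gamma$ in $\PGL_r$ is finite. Indeed, a lift $g$ of one of its elements satisfies $gsg^{-1}=\chi(s)s$ for a character $\chi$ of $W$, and by Schur's lemma $\chi$ determines $g$ up to a scalar. If $r\ge3$ the centralizer is trivial, because a reflection is then not conjugate to any other multiple of itself.
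\end{remark}

The symmetric groups behave differently.

\begin{lemma}\label{lem:A}
If $W$ is of type $\mathrm A_r$ with $r\ge4$, then $\Bir^\Gamma(\P^{r-1})$ is uncountable.
\end{lemma}

\begin{proof}
Set $n=r+1$. A general point of $\P^{r-1}$ is a configuration of $n$ points of the affine line up to affine maps. So $\P^{r-1}$ is $S_n$-equivariantly birational to $M_{0,n+1}$. Since $n\ge5$, the group $S_n$ acts faithfully on $M_{0,n}$. Setting $K=\C(M_{0,n})^{S_n}$, Galois descent gives
$$\C(M_{0,n+1})=\C(M_{0,n})\otimes_K K(Q),$$
where $Q$ is a smooth conic over $K$ and $S_n$ acts on the first factor. So $\Bir^\Gamma(\P^{r-1})$ contains $\operatorname{Aut}_K(Q)$, which is the group of $K$-points of a form of $\PGL_2$. This form is unirational \cite[Theorem 18.2]{Bor}, so it has uncountably many $K$-points.
\end{proof}

\section{Equivariant Cremona transformations of projective representations}\label{sec:reps}

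\subsection{Reduction to a linear section}

\begin{setup}\label{setup:reps}
Let $G$ be a connected semisimple group, which we may take simply connected. Let $V$ be a $G$-module, not necessarily irreducible, and set $X=\P(V)$. By Richardson's theorem \cite{Ri}, applied to the action of $G\times\C^*$ on $V$, all the points of a dense invariant open set $X^\circ\subset X$ have conjugate stabilizers. Let $S$ be one of them.

The fixed locus $X^S$ is a finite disjoint union of linear subspaces. At least one of them, $\Lambda$, is such that $G\Lambda$ is dense in $X$. We call it a \emph{principal section}. Let $G_\Lambda$ be the subgroup of $G$ preserving $\Lambda$. Every point of $\Lambda\cap X^\circ$ has stabilizer $S$, so $\Gamma:=G_\Lambda/S$ acts generically freely on $\Lambda$. The group $G_\Lambda$ has finite index in the normalizer $N_G(S)$. We write $\Lambda=\P(\fc)$ and $r=\dim\fc$.
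\end{setup}

The next two statements use standard arguments of invariant theory (cf.\ \cite{LR,Pa,PV}). We include proofs, since we need them in projective form.

\begin{lemma}\label{lem:slice}
Let $X'$ be another projective representation of $G$. Restriction to $\Lambda$ is a bijection from the set of equivariant birational maps $X\dashrightarrow X'$ onto the set of pairs $(\Lambda',\varphi)$, where $\Lambda'\subset X'$ is a principal section with $G_{\Lambda'}=G_\Lambda$, and $\varphi:\Lambda\dashrightarrow\Lambda'$ is a $G_\Lambda$-equivariant birational map. In particular $\Bir^\Gamma(\Lambda)\subset\Bir^G(X)$.
\end{lemma}

\begin{proof}
Suppose that $g\in G$ sends a point of $\Lambda\cap X^\circ$ to a point of $\Lambda$. Then $g$ normalizes $S$, so it permutes the components of $X^S$. As these are disjoint, $g\in G_\Lambda$. Hence the dominant map $G\times^{G_\Lambda}\Lambda\to X$ is generically injective, and therefore birational. The same holds for $X'$, so every pair $(\Lambda',\varphi)$ comes from a unique map.

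Conversely, an equivariant birational map restricts to an isomorphism between dense invariant open sets, and this isomorphism preserves stabilizers. So it sends $\Lambda$ birationally onto a component $\Lambda'$ of $X'^S$, which is a principal section with $G_{\Lambda'}=G_\Lambda$.
\end{proof}

\begin{proposition}\label{prop:W}
If $\Gamma$ is finite, then it is the image of a finite reflection group $W\subset\GL(\fc)$.
\end{proposition}

\begin{proof}
We may assume $r\ge2$. Then $G$ has no open orbit on $X$. Since $G$ has no nontrivial characters, $\C(V)^G$ is the field of fractions of $R=\C[V]^G$. So $R\ne\C$, and the general fiber of $\pi:V\to\operatorname{Spec}R$ has a dense $G$-orbit. Let $\mu\subset\C^*$ be the finite group of homotheties acting trivially on $R$, and set $\widetilde G=G\times\mu$.

Let $v\in\fc$ be general. By Luna's slice theorem \cite{Lu1}, the fiber of $\pi$ through $v$ is isomorphic to $\widetilde G\times^HM$. Here $H$ is a principal isotropy group of $\widetilde G$, and $M$ is an $H$-module. The homotheties of $M$ commute with $\widetilde G$ and preserve the dense orbit $Gv$. So they act on $Gv/\mu\simeq G/S$. If $M\ne0$, this gives infinitely many $G$-automorphisms of $G/S$, contradicting the finiteness of $N_G(S)/S$.

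Hence $Gv$ is closed, and we may take for $H$ the stabilizer of $v$ in $\widetilde G$. If $\chi$ is the character of $S$ on $\fc$, which takes values in $\mu$, then $H=\{(s,\chi(s)^{-1}):s\in S\}$. Thus $V^H=\fc$, and the normalizer of $H$ is $G_\Lambda\times\mu$. Let $W$ be the image of this normalizer in $\GL(\fc)$. It is a finite group whose image in $\PGL(\fc)$ is $\Gamma$. By the theorem of Luna and Richardson \cite{LR}, restriction is an isomorphism $R\simeq\C[\fc]^W$.

Let $W_0\subset W$ be the subgroup generated by reflections. The map $\fc/W_0\to\fc/W$ is \'etale outside a closed set $B\subset\fc/W$ of codimension at least two. A $G$-invariant prime divisor of $V$ is the zero set of an element of $R$, so the surjection $\pi$ sends it onto a divisor. Hence $\pi^{-1}(B)$ has codimension at least two, and its complement is simply connected. On this complement $\pi$ lifts to $\fc/W_0$. So $\C(\fc)^{W_0}$ is a finite extension of $\C(V)^G$ inside $\C(V)$. Since $G$ is connected, this extension is trivial, and $W=W_0$.
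\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
In Setup \ref{setup:reps}, the group $\Bir^G(X)$ is uncountable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma$ is infinite;
\item[(b)] $\Gamma$ is finite and $W$ is reducible;
\item[(c)] $\Gamma$ is finite and $W$ is of type $\mathrm A_r$, $r\ge4$.
\end{itemize}
In all the other cases, the equivariant Cremona transformations from $X$ to a projective representation $X'$ are exactly the maps
$$g\lambda\longmapsto g\,\ell(w(\lambda)),\qquad g\in G,\ \lambda\in\Lambda .$$
Here $w\in I(W)$, and $\ell$ is a linear isomorphism from $\Lambda$ onto a principal section $\Lambda'\subset X'$, such that $G_{\Lambda'}=G_\Lambda$ and $\ell\circ w$ is $G_\Lambda$-equivariant. Unless $W$ is $G(2,2,4)$ or $G(3,3,3)$, there are only finitely many such maps, as $X'$ runs over the isomorphism classes of projective representations.
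\end{theorem}

\begin{proof}
In case (a), set $K=\C(\Lambda)^\Gamma$. The generic fiber of the rational quotient of $\Lambda$ is a $\Gamma$-torsor over $K$. Its automorphism group $A$ is a $K$-form of $\Gamma$, and $A(K)\subset\Bir^\Gamma(\Lambda)$. The identity component of $A$ is unirational of positive dimension, so $A(K)$ is uncountable. In case (b), the homotheties of a proper summand of $\fc$ commute with $W$. In case (c) we apply Lemma \ref{lem:A}. In the three cases $\Bir^G(X)$ is uncountable, by Lemma \ref{lem:slice}.

Assume that none of (a), (b), (c) holds. The description of the maps follows from Lemma \ref{lem:slice} and Theorem \ref{thm:refl} if $r\ge3$. If $r\le2$, it follows from Lemma \ref{lem:slice} alone, since every birational map $\Lambda\dashrightarrow\Lambda'$ is then linear.

There are finitely many $G$-modules of a given dimension, and each $X'^S$ has finitely many components. Given $\Lambda'$ and $w$, the map $\ell$ is determined up to a projectivity centralizing $w\Gamma w^{-1}$. This group is $\Gamma$, or an icosahedral subgroup of $\PGL_3$ if $w=\kappa$. By Remark \ref{rem:centralizer} there are finitely many choices for $\ell$. As $I(W)$ is countable, and finite outside the two stated cases, the remaining assertions follow.
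\end{proof}

If $\Gamma$ is finite and $r\geq 2$, then $\C[V]^G\simeq\C[\fc]^W$ is a polynomial ring, and $V$ is a polar representation in the sense of \cite{DK}. For exceptional $W$ we can determine the self-maps exactly.

\begin{corollary}\label{cor:trivial}
If $\Gamma$ is finite and $W$ is one of $G_{24},\dots,G_{37}$, then $\Bir^G(X)$ is trivial.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:refl} and Remark \ref{rem:centralizer}, $\Bir^\Gamma(\Lambda)$ is trivial. By Lemma \ref{lem:slice}, it is enough to show that $X^S$ has no $G_\Lambda$-stable component $\P(\fc')\ne\Lambda$ of dimension $r-1$. We keep the notation of the proof of Proposition \ref{prop:W}. The group $S\simeq H$ is reductive, and its Lie algebra $\fs$ annihilates $\fc$.

Let $v\in\fc$ lie on no reflecting hyperplane of $W$. The orbit $\widetilde Gv$ is closed by Luna's criterion \cite{Lu2}, because the orbit of $v$ under the normalizer of $H$ is finite. The map $\pi|_\fc$ is \'etale at $v$, so $d_v\pi$ has rank $r$, and the slice representation at $v$ has $r$ independent invariant linear forms. By the slice theorem, the closed orbits of the same type as $\widetilde Gv$ are dense in $\operatorname{Spec}R$. So $\widetilde Gv$ is a principal orbit, of codimension $r$. Since $\fg v\subset\ker d_v\pi$, the map $\xi\mapsto\xi v$ is an isomorphism $\fg/\fs\to V/\fc$.

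Suppose that $\fc'$ exists, and let $\chi'\ne\chi$ be the character of $S$ on it. Let $\mathfrak m\subset\fg/\fs$ be the eigenspace of $S$ with character $\chi'/\chi$. The $G_\Lambda$-equivariant pairing $\mathfrak m\times\fc\to\fc'$ induces an isomorphism $\mathfrak m\to\fc'$ for every $v$ as above. Its determinant is a form of degree $r$ on $\fc$, whose zero set is a nonempty $W$-invariant union of at most $r$ hyperplanes. This forces $W$ to be reducible or monomial, a contradiction.
\end{proof}

\subsection{Example: Simple Lie algebras}

On $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$, the inversion of matrices is an equivariant birational map. On $\mathfrak{so}_{2n+1}$ we call \emph{inversion} the map sending a general $x$ to the matrix which is zero on the kernel of $x$ and equals $x^{-1}$ on its image. In all these cases, the restriction to the standard Cartan subalgebra is $\iota$.

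\begin{corollary}\label{cor:adj}
Let $G$ be simple, with Lie algebra $\fg$. Every projective representation equivariantly birational to $\P(\fg)$ is isomorphic to it. The group $\Bir^G(\P(\fg))$ is given in Table \ref{tab:adj}.
\end{corollary}

\begin{table}[ht]
\caption{Equivariant Cremona transformations of $\P(\fg)$.}\label{tab:adj}
\begin{tabular}{|l|c|l|}
\hline
$\fg$&$\Bir^G(\P(\fg))$&generators\\\hline\hline
$\mathrm A_1$, $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$&trivial&\\
$\mathrm A_2$, $\mathrm G_2$&$\Z/2$&$h\mapsto h^\perp$ on $\P(\fh)$\\
$\mathrm B_2$&$(\Z/2)^2$&inversions of $\mathfrak{so}_5$, $\mathfrak{sp}_4$\\
$\mathrm B_n$, $\mathrm C_n$ $(n\ge3)$&$\Z/2$&inversion\\
$\mathrm A_3=\mathrm D_3$, $\mathrm D_n$ $(n\ge5)$&$\Z/2$&inversion\\
$\mathrm D_4$&$\Z/2*\Z/2*\Z/2$&inversion, up to triality\\
$\mathrm A_n$ $(n\ge4)$&uncountable&\\\hline
\end{tabular}
\end{table}

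\begin{proof}
Let $T\subset G$ be a maximal torus with Lie algebra $\fh$. Then $\Lambda=\P(\fh)$ is a principal section, $T\subset S$, $G_\Lambda=N_G(T)$, and $\Gamma$ is the image of the Weyl group. Let $\P(\fc')\subset\P(V')$ be the image of $\Lambda$ under an equivariant Cremona transformation. The character of $T$ on $\fc'$ is invariant under the Weyl group, hence trivial. Comparing the tangent spaces at corresponding general points of the two sections, we see that $V'\simeq\fg$ as $T$-modules, hence as $G$-modules. Under this isomorphism $\fc'=\fh$. Thus $\Bir^G(\P(\fg))=\Bir^\Gamma(\P(\fh))$.

In rank one this group is trivial. In rank two it is the centralizer in $\PGL_2$ of $\Gamma\simeq S_3$ or $\Gamma\simeq(\Z/2)^2$, which has order two or four, respectively. In higher rank, type $\mathrm A_n$ with $n\ge4$ is covered by Lemma \ref{lem:A}. In the other types the elements of $I(W)$ commute with $\Gamma$. So Theorem \ref{thm:refl} and Remark \ref{rem:centralizer} give $\Bir^\Gamma(\P(\fh))=I(W)$.

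It remains to show that in type $\mathrm D_4$ the three inversions $\iota_1,\iota_2,\iota_3$ generate a free product. Given $\varphi\in I(W)$ of degree $d$, let $a_i$ be the multiplicity of its linear system on the $i$-th tetrahedron, and set $u_i=d-2a_i$. The involution $\iota_i$ fixes the vertices of the other two tetrahedra, and is a local isomorphism there. Applying \eqref{eq:untwist} to $\varphi$ and to $\varphi\circ\iota_i$, we see that composing with $\iota_i$ has the effect
$$d\mapsto d+2u_i,\qquad u_i\mapsto-u_i,\qquad u_j\mapsto u_j+2u_i\quad(j\ne i).$$
For the identity, $u=(1,1,1)$. By induction, a reduced word ending in $\iota_i$ satisfies $0<-u_i<u_j$ for $j\ne i$. So each new letter raises the degree, and no nonempty reduced word is the identity.
\end{proof}

\begin{problem}\label{prob:A}
For $n\geq 5$, does every element of $\Bir^{S_n}(\P^{n-2})$ preserve the fibration over $M_{0,n}$ used in Lemma \ref{lem:A}?
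\end{problem}

\subsection{Geometric realizations}

By \cite{ORSW}, the inversions of $\mathfrak{sp}_{2n}\simeq S^2\C^{2n}$ and $\mathfrak{so}_{2n}\simeq\bigwedge^2\C^{2n}$ are realized by a Lagrangian Grassmannian and by a spinor variety. For an arbitrary equivariant transformation one may use the following variant of the cobordisms of W\l odarczyk \cite{Wl}. We do not claim that its action is equalized at the inner fixed points.

\begin{proposition}\label{prop:real}
Let $\psi:X\dashrightarrow X'$ be a $G$-equivariant Cremona transformation. There is a smooth projective $(G\times\C^*)$-variety whose two extremal $\C^*$-fixed components are divisors isomorphic to $X$ and $X'$, and whose general $\C^*$-orbit joins a point $x$ to $\psi(x)$.
\end{proposition}

\begin{proof}
If $\psi$ is linear, take $X\times\P^1$. Otherwise, let $J$ and $J'$ be the Jacobian divisors of $\psi$ and $\psi^{-1}$. They are $G$-invariant and very ample, and $\psi$ identifies their complements with one affine variety $U$. The $G$-modules $A_j=\HH^0(X,\cO(jJ))$ and $A'_j=\HH^0(X',\cO(jJ'))$ form two increasing, exhaustive filtrations of $\C[U]$. Choose $n\ge4$ with $A'_2\subset A_n$ and $A_2\subset A'_n$. Let $Y$ be the closure of the image of $U\times\C^*$ under the embedding given by the linear system
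$$A_1\oplus A_2\,t\oplus A'_2\,t^{n-1}\oplus A'_1\,t^n .$$

For $0\ne s\in A_1$, let $X_s$ be the complement of $\operatorname{div}(s)+J$. The functions in $A_1/s$ and $A_2t/s$ generate the algebra $\bigoplus_{j\ge0}\HH^0(X_s,\cO(jJ))\,t^j$. By the choice of $n$, this algebra also contains $A'_2t^{n-1}/s$ and $A'_1t^n/s$. So it is the coordinate ring of the chart $\{s\ne0\}$ of $Y$. These charts glue to the total space of $\cO_X(-J)$. Symmetrically, $Y$ contains the total space of $\cO_{X'}(-J')$ as an open set. The orbit $\{x\}\times\C^*$ has limits $x$ and $\psi(x)$ on the two zero sections. Now take a $(G\times\C^*)$-equivariant projective resolution of $Y$ which is an isomorphism over its smooth locus.
\end{proof}

\section{Birational maps commuting with conjugation}\label{sec:groups}

On a maximal torus, the role of the mirrors is played by the kernels of the roots. In this case they define a canonical pair of general type.

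\begin{theorem}\label{thm:groups}
Let $G$ be a simply connected simple group of rank $r\ge4$, not of type $\mathrm C_r$, acting on itself by conjugation. Then $\Bir^G(G)$ consists of the maps $g\mapsto zg^{\pm1}$, with $z$ central.
\end{theorem}

\begin{proof}
Let $T$ be a maximal torus, $W$ the Weyl group, and $L$ the cocharacter lattice of $T$, which is the coroot lattice. A general element of $T$ has centralizer $T$, and $T$ is its own centralizer. As in Lemma \ref{lem:slice}, an element of $\Bir^G(G)$ is determined by its restriction $\varphi\in\Bir^W(T)$. Every coroot is primitive in $L$, so the fixed locus of the reflection $s_\alpha$ on $T$ is $\ker\alpha$. In particular, $T^W$ is the center of $G$.

It is then enough to prove that $\varphi(t)=zt^{\pm1}$ for some $z\in T$. In types $\mathrm B_r$ and $\mathrm F_4$ the long roots form a system of type $\mathrm D_r$, whose coroots generate $L$. Replacing $W$ by its Weyl group, we may assume that the root system is simply laced. Its Coxeter number $h$ is at least $5$.

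\smallskip
\emph{Step 1: a canonical pair.} Let $X$ be a smooth projective toric compactification of $T$, whose fan refines the Weyl fan and is invariant under $W$ and $-1$. Each root extends to a morphism $\alpha:X\to\P^1$. Set $D=\sum_{\alpha>0}\alpha^{-1}(1)$. A root taking the value $1$ at a point of a toric orbit is a character of that orbit. So $D$ is an arrangement, and for a flat of codimension $k$ the number $N_F$ is the number of positive roots of a subsystem of rank $k$.

The components of such a subsystem have Coxeter numbers at most $h$, so $N_F\le kh/2$. For $k\ge3$ we have $\frac k{k-1}\cdot\frac h{h-1}\le\frac32\cdot\frac54<2$, and for $k=2$ we have $N_F\le3$. In both cases $N_F<(k-1)(h-1)$. We may therefore fix a rational number $\epsilon>1/(h-1)$ for which Lemma \ref{lem:arr} applies.

\smallskip
\emph{Step 2: its canonical model.} Denote by $X_v$ the boundary divisor attached to a primitive ray generator $v\in L$. Since $2\alpha^{*}(1)\sim\alpha^{*}(0)+\alpha^{*}(\infty)$, we have
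$$K_X+\epsilon D\sim_\Q\sum_v\Big(\frac\epsilon2\sum_{\alpha>0}|\alpha(v)|-1\Big)X_v .$$
The inner sum is $W$-invariant, and for dominant $v$ it is twice the height of $v$. A nonzero dominant element of $L$ dominates the highest coroot, which has height $h-1$. So all the coefficients are positive, and
$$Y=\operatorname{Proj}\bigoplus_{m\geq 0,\ m\epsilon\in\Z}\HH^0\big(X,m(K_X+\epsilon D)\big)$$
is a projective toric compactification of $T$. Its fan is invariant under $W$ and $-1$.

\smallskip
\emph{Step 3: $\varphi$ is an automorphism of $Y$.} A reflection does not fix any $X_v$ pointwise, since it cannot both fix $v$ and act trivially on $L/\Z v$. So every prime divisor of $X$ fixed pointwise by a reflection is a component of $D$. As $\varphi$ commutes with $W$, we get $\varphi_*D\le D$.

Let $p,q:Z\to X$ resolve $\varphi$, and let $\widetilde D$ be the strict transform of $D$ under $p$. By Lemma \ref{lem:arr}, pulling back by $p$ and pushing forward by $q$ gives
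$$\HH^0\big(X,m(K_X+\epsilon D)\big)=\HH^0\big(Z,m(K_Z+\epsilon\widetilde D)\big)\hookrightarrow\HH^0\big(X,m(K_X+\epsilon D)\big).$$
These spaces are finite dimensional, so $\varphi$ induces an automorphism of the graded ring, and hence of $Y$.

\smallskip
\emph{Step 4: the automorphisms of $Y$.} We claim that $\operatorname{Aut}^\circ(Y)=T$. Otherwise, by Demazure's theorem \cite{Dem}, there is a character $u$ with value $-1$ on one primitive ray generator $v_1$ of $Y$, and nonnegative on all the others. Since the fan is symmetric, $u$ vanishes on all the generators other than $\pm v_1$.

Let $v_1,\dots,v_s$ represent the orbit $Wv_1$ up to sign. Translating $u$ by $W$, we obtain characters $u_i$ with $u_i(v_j)=\delta_{ij}$. As $W$ is irreducible, the $v_i$ span $L\otimes\Q$, so they form a basis of $L$. The sum of the coordinates in this basis is then a nonzero $W$-invariant homomorphism $L\to\Z/2$. This is impossible, because every coroot can be written as $\alpha^\vee=\beta^\vee-s_\alpha\beta^\vee$, with $\alpha(\beta^\vee)=1$.

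Thus $\varphi$ normalizes $T$ and preserves its open orbit. So $\varphi(t)=zA(t)$, with $z\in T$ and $A\in\GL(L)$. Since $A$ commutes with $W$, we conclude that $A=\pm1$.
\end{proof}

\begin{remark}
The symplectic groups must be excluded: the Cayley transform identifies $\Bir^G(G)$ with $\Bir^G(\fg)$, which contains the homotheties. For the same reason, Theorem \ref{thm:groups} implies that the groups it covers admit no Cayley transform, as was proved in \cite{LPR}.
\end{remark}

\end{document}
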